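# Knowing values in arithmetic: completeness, decidability and a complexity dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** H. Wang recently axiomatized knowing-value logic over the natural numbers with successor, and asked about completeness and decidability with addition and multiplication. We answer both questions for every structure of values. One proof system is complete over every first-order theory, and the logic of a structure is decidable exactly when its existential theory is. We prove corresponding results for a stronger logic of knowing-wh with quantifiers, which is decidable over Presburger arithmetic and over the real field. We then classify all Presburger-definable expansions of successor. Their knowing-value logic is PSPACE-complete if they use only difference constraints and congruences, and NEXPTIME-complete otherwise. Finally, adding common or distributed knowledge makes validity Π¹₁-complete, already for successor.

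## 1. Introduction

Knowing-value logic adds to multi-agent epistemic logic the formulas Kvᵢ(φ,t), read "given φ, agent i knows the value of t". Its standard examples, such as Consecutive Numbers and Sum and Product, depend on arithmetic.

### Previous results

Plaza [18] introduced the knowing-value operator. Y. Wang and Fan [21] axiomatized its conditional form over an unstructured set of values. Xiong proved that logic decidable (see [10]), and Ding [10] proved PSPACE-completeness over arbitrary Kripke frames.

Baltag [4] and Baltag and Smets [5, 6] study richer logics with function symbols, including group knowledge in [5, 6]. Their function symbols range over all interpretations, so the laws of arithmetic are not valid. Y. Wang [20] introduced the general knowing-wh operator ∃xKφ. His logic, which has non-rigid predicates and unrestricted nesting, is undecidable over S5. Artale et al. [2] obtain decidable monodic fragments with non-rigid constants, without interpreted arithmetic.

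To my knowledge, the strongest result with interpreted arithmetic is due to H. Wang [19]. For (ℕ,0,S), he proves strong completeness over non-standard models, weak completeness over standard models, and decidability. He does not determine the complexity, and he leaves addition and multiplication open.

### New results

Let L_v be the language of [19], with public announcements, over an arbitrary signature. Let L_wh be its extension by first-order quantifiers and by sentences ∃x̄Kᵢφ. Both are defined in §2.

**Theorem 1 (completeness).** Let T be a first-order theory in a countable signature. For each of L_v and L_wh, the system KV(T) of §3 is sound and strongly complete for the models whose values form a model of T.

If T axiomatizes Th(𝔄), then KV(T) proves exactly the sentences valid over 𝔄. For L_v, it suffices that T and Th(𝔄) have the same universal consequences.

**Theorem 2 (decidability).** Let 𝔄 have finite signature. Over 𝔄, satisfiability for L_v is many-one equivalent to the existential theory of 𝔄. Satisfiability for L_wh is many-one equivalent to Th(𝔄).

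A *difference relation* on ℕ is a Boolean combination of constraints x ≤ y+c, x ≤ c and x ≡ c (mod m), with c ∈ ℤ and m ≥ 1.

**Theorem 3 (dichotomy).** Let 𝔄 expand (ℕ,0,S) by finitely many Presburger-definable relations and functions, and let there be at least two agents. If all these relations and function graphs are difference relations, then L_v-satisfiability over 𝔄 is PSPACE-complete. Otherwise it is NEXPTIME-complete.

**Theorem 4 (group knowledge).** Let 𝔄 be a computable expansion of (ℕ,0,S).

(a) Add to L_v either common knowledge for two agents, or distributed knowledge for subgroups of three agents. Then validity over 𝔄 is Π¹₁-complete.

(b) Let T be true in 𝔄 and imply that S is injective and omits 0. With common knowledge, validity over all models of T is not recursively enumerable.

With the theorems of Presburger, Tarski and Matiyasevich [16], we obtain the following.

| Values | L_v-satisfiability | L_wh-satisfiability |
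|---|---|---|
| (ℕ,0,S), also with < | PSPACE-complete | decidable |
| (ℕ,0,S,+), also with < | NEXPTIME-complete | decidable |
| (ℝ,0,1,+,·,<) | decidable | decidable |
| (ℕ,0,S,+,·) | Σ⁰₁-complete | equivalent to true arithmetic |

In the first three rows, Theorem 1 gives a recursive complete axiomatization for the standard structure. In the last row none exists, but KV(PA) is strongly complete over the models of Peano arithmetic and solves Sum and Product (§4).

The main technical step is Proposition 10. It shows that every Presburger relation that is not a difference relation existentially defines, together with successor, an approximate multiplication by a constant greater than 1.

### Sources of ideas

The elimination rule in §3 generalizes that of [19]. The tree construction is the step-by-step method for non-standard rules in tense logic [7]. The L_v half of Theorem 2 parallels Baader and Hanschke's theorem for description logics with concrete domains [3]. In that setting, Lutz [14] proved NEXPTIME lower bounds by comparing codes of long words. We combine this idea with Savitch's halving of paths. Sharing subformulas to handle announcements follows [15]. Section 7 is in the spirit of Muchnik's local periodicity criterion [17]. Choffrut [9] studied definability of Presburger relations in weaker logics.

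## 2. Languages and models

Fix a countable signature τ and a nonempty countable set of agents. Fix countably infinite sets of variables, proposition letters and *names* (non-rigid constants). Terms and atoms are built from variables, names, τ and equality. The formulas of L_wh are

φ ::= p | atom | ¬φ | φ∧φ | ∃xφ | Whᵢx̄.φ | [φ]φ.

In Whᵢx̄.φ, the possibly empty tuple x̄ must contain all free variables of φ. In [φ]ψ, both φ and ψ must be sentences. Thus every modal subformula is a sentence.

A *model over* a τ-structure 𝔄 consists of a nonempty set of worlds with an equivalence relation ∼ᵢ for each agent. At each world it gives each letter a truth value and each name a value in 𝔄. The symbols of τ are interpreted in 𝔄 at every world. The modal clauses are:

- M,w ⊨ Whᵢx̄.φ iff there is a tuple b̄ in 𝔄 such that M,v ⊨ φ[b̄] for all v ∼ᵢ w.
- M,w ⊨ [φ]ψ iff M,w ⊨ φ implies M|φ,w ⊨ ψ. Here M|φ is the restriction of M to the worlds satisfying φ.

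For example, Whᵢx.(c ≤ x) says that i knows an upper bound for c.

When x̄ is empty we write Kᵢφ, and we put ◇ᵢφ = ¬Kᵢ¬φ. For a sentence φ and a variable-free term t, put

Kvᵢ(φ,t) = Whᵢx.(φ → x=t).

This is the usual conditional knowing-value operator. We write Kvᵢt for Kvᵢ(⊤,t), and Kvᵢc̄ for the conjunction over the entries of c̄.

The language L_v is generated from letters and variable-free atoms by ¬, ∧, Kᵢ, Kvᵢ and announcements. In L_v we regard φ as the only immediate subformula of Kvᵢ(φ,t). The language in [19] has no letters. This does not affect our lower bounds, since p can be replaced by c_p=0 for a fresh name c_p.

**Removing announcements.** For an announcement-free sentence χ, define φ^χ as follows. It fixes letters and atoms, commutes with ¬, ∧ and ∃, and satisfies

- (Whᵢx̄.φ)^χ = Whᵢx̄.(χ → φ^χ);
- ([φ]ψ)^χ = φ^χ → ψ^(χ∧φ^χ).

For Kvᵢ(φ,t) we use the equivalent translation Kvᵢ(χ∧φ^χ,t), which stays within L_v. By induction, if M,w ⊨ χ, then φ holds at w in M|χ iff φ^χ holds at w in M.

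Hence φ° := φ^⊤ is announcement-free and equivalent to φ. Each occurrence of a subformula is translated under just one χ. So φ° has O(|φ|) distinct subformulas and can be computed in polynomial time if repeated subformulas are shared.

**Tree models.** Take a rooted tree whose edges are labelled by agents, such that a node entered by an i-edge has no i-children. Let ∼ᵢ be the equivalence relation generated by the i-edges. A model on such a frame is a *tree model*. Each i-class consists of a node not entered by i, together with its i-children.

## 3. Completeness

Let L be L_v or L_wh. The system KV(T) has the S5 axioms for each Kᵢ, modus ponens and necessitation. It also has all instances, among the sentences of L, of the following axioms and rules.

**Axioms.**

- **(Th)** First-order consequences of T, where names are read as constants, and letters and maximal modal subsentences as propositional atoms.
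- **(4)** Whᵢx̄.φ → KᵢWhᵢx̄.φ.
- **(Intro)** Kvᵢc̄ ∧ Kᵢφ(c̄) → Whᵢx̄.φ.
- **(Rigid)** Kvᵢc̄ ∧ α(c̄) → Kᵢα(c̄), where α(x̄) is a τ-formula without names.
- **(Red)** φ ↔ φ°.

**Rules.** The displayed names must be distinct and must not occur in φ, ψ or t.

- **(Elim)** From Kvᵢc̄ ∧ Kᵢφ(c̄) → ψ infer Whᵢx̄.φ → ψ.
- **(Name)** From Kvᵢc ∧ c=t → ψ infer ψ.
- **(∃)** From φ(c) → ψ infer ∃xφ → ψ. This rule is used only in L_wh.

The key addition to [19] is (Name). It says that any value can be given a name whose value agent i knows. As usual, Γ ⊢ φ means that ⊢ ⋀Γ₀ → φ for some finite Γ₀ ⊆ Γ.

**Soundness.** The axioms are valid. Suppose the conclusion of one of the three rules fails at w. Reinterpret the fresh names, in all worlds, as the witnesses at w, or as the value of t at w in the case of (Name). Then the premise fails at w.

**Strong completeness.** Let Γ be consistent. By (Red), we may work with announcement-free sentences only. Permutations of names preserve derivability. So after an injective renaming we may assume that infinitely many names are absent from Γ.

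A *diagram* 𝒟 is a finite undirected tree with a distinguished node r. Its edges are labelled by agents and its nodes by finite sets of sentences. To define the sentence 𝒟[u], root the tree at u. Conjoin the label of u with ◇ᵢγ for each i-child, where γ is the sentence defined recursively for that child's subtree.

If uv is an i-edge, then up to the order of conjuncts 𝒟[u] and 𝒟[v] have the forms β∧◇ᵢγ and γ∧◇ᵢβ. In S5, one of these is refutable iff the other is. So the consistency of 𝒟[u] does not depend on u.

Call 𝒟 *good* if it remains consistent whenever a finite subset of Γ is added at r. The one-node diagram with empty label is good. The following operations at a node u preserve goodness. New names are chosen outside Γ, 𝒟 and t.

1. Given φ, add a suitable one of φ and ¬φ.
2. If ¬Kᵢφ is present, attach a new i-neighbour labelled {¬φ}.
3. If Whᵢx̄.φ is present, add Kvᵢc̄ and Kᵢφ(c̄), with c̄ new.
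4. Given i and a variable-free term t, add Kvᵢc and c=t, with c new.
5. If ∃xφ is present, add φ(c), with c new.

For operation 1, if both choices failed, the union of the two finite subsets of Γ responsible would refute 𝒟. Operation 2 leaves 𝒟[u] unchanged up to provable equivalence. For operations 3–5, add any finite part of Γ at r, and apply (Elim), (Name) or (∃) with ψ = ¬𝒟[u].

There are countably many tasks, so we can schedule the operations to perform every task that arises. In the limit we obtain a tree labelled by maximal consistent sets Γ_u, with Γ ⊆ Γ_r.

Along an i-edge uv, Kᵢφ ∈ Γ_u implies φ ∈ Γ_v, since Kᵢφ∧◇ᵢ¬φ is inconsistent. By (4), the two ends therefore contain the same Whᵢ-sentences. Let ∼ᵢ be the equivalence relation generated by the i-edges. Using operation 2, we get

(∗) Kᵢφ ∈ Γ_u iff φ ∈ Γ_v for all v ∼ᵢ u.

Let 𝔄_u be the term structure of Γ_u. Its elements are the classes [t]_u of variable-free terms modulo the equations in Γ_u, and its relations are given by the atoms in Γ_u. It is well defined by (Th).

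Consider an i-edge uv. The names c with Kvᵢc in the label are the same at both ends. By operation 4, they name all elements of 𝔄_u and of 𝔄_v. By (Rigid), they satisfy the same atoms at both ends. So on these names, [c]_u ↦ [c]_v defines an isomorphism 𝔄_u → 𝔄_v.

Compose these isomorphisms along the unique path to r, obtaining h_u: 𝔄_u → 𝔄 := 𝔄_r. Give each name c the value h_u([c]_u) at u, and make p true at u iff p ∈ Γ_u. Then:

(∗∗) If Kvᵢc ∈ Γ_u, then c is constant on the i-class of u. Every element of 𝔄 is the value of such a name.

We prove that u ⊨ φ iff φ ∈ Γ_u, by induction on the number of logical symbols. The atomic and Boolean cases are immediate. The ∃ case uses operation 5 and (Th).

By operation 3 and (Intro), Whᵢx̄.φ ∈ Γ_u iff Kvᵢc̄ and Kᵢφ(c̄) belong to Γ_u for some c̄. By (∗) and induction, this holds iff for some c̄ with Kvᵢc̄ ∈ Γ_u, the sentence φ(c̄) is true throughout the i-class of u. By (∗∗), this is equivalent to u ⊨ Whᵢx̄.φ.

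For L_wh we have T ⊆ Γ_r, so 𝔄 ⊨ T. For L_v, (Th) and compactness show that the quantifier-free diagram of 𝔄 is consistent with T. So 𝔄 embeds in a model of T, and enlarging the value structure changes no L_v truth value.

In both cases Γ is satisfied over a model of T. This proves the first part of Theorem 1. ∎

## 4. Reduction to the theory of the values

**Lemma 5.** Let φ ∈ L_v be announcement-free, with at most n distinct subformulas and subterms. If φ is satisfiable over 𝔄, then it holds at the root of a tree model over 𝔄 of height at most n and branching at most 2n.

*Proof.* Let M,w ⊨ φ, and let d ≤ n be the modal depth of φ. Each node u will copy the valuation of a world π(u) of M. The root copies w.

Take a node u of height less than d and an agent i not entering u. For each subformula Kᵢψ or Kvᵢ(ψ,t) false at π(u), add one or two i-children that copy worlds witnessing the failure.

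We claim that u and π(u) agree on a subformula ψ whenever height(u)+depth(ψ) ≤ d. Consider the modal step for agent i. All members of the i-class of u have height at most height(u)+1, so the induction hypothesis applies to them. They map into the i-class of π(u), so true Kᵢ- and Kvᵢ-formulas remain true. The top node of the class has height less than d, so the class contains witnesses for the false ones. ∎

**Proposition 6.** From a sentence φ ∈ L_wh one can compute a τ-sentence φ* such that, for every 𝔄, φ is satisfiable over 𝔄 iff 𝔄 ⊨ φ*. If φ ∈ L_v, then φ* can be taken existential.

*Proof.* Replace φ by φ°.

Suppose first that φ ∈ L_v. Fix a tree as in Lemma 5, using only the agents of φ. Assign a truth value to each subformula at each node, making φ true at the root. Introduce a variable for each name of φ at each node. The statement that the assignment obeys all semantic clauses is a quantifier-free τ-formula in these variables. Let φ* be the existential closure of the disjunction over the finitely many trees and assignments.

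For L_wh, finite models do not suffice: consider ¬Whᵢx.(c ≤ x) over ℕ. Let c̄ list the names of φ, and let d be its modal depth. Let Σ be the set of its letters and its subsentences of the form Whᵢx̄.ψ.

A *state* is a pair s = (σ,ā), where σ ⊆ Σ and ā is a tuple of values for c̄. We evaluate subformulas at s by reading c̄ as ā, and reading letters and maximal modal subsentences from σ.

Let G₀ be the set of all states. Put s = (σ,ā) in G_(k+1) if, for each agent i of φ, there are tuples b̄_χ, one for each χ = Whᵢx̄.ψ in σ, such that (i) and (ii) below hold. Here a state is *admissible* if it has the same Whᵢ-sentences as σ and satisfies ψ[b̄_χ] for each such χ.

(i) The state s is admissible.

(ii) For every Whᵢx̄.ψ in Σ∖σ and every tuple b̄, some admissible state in G_k falsifies ψ[b̄].

Quantifying over states amounts to a finite disjunction and first-order quantifiers. So for each σ, the set {ā : (σ,ā) ∈ G_k} has a computable first-order definition that does not depend on 𝔄. Let φ* say that some state in G_d satisfies φ.

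The state of any world in any model over 𝔄 lies in every G_k. This follows by induction on k, taking the b̄_χ to be actual witnesses. So satisfiability implies φ*.

Conversely, put a state in G_d satisfying φ at the root of a tree. A node of height h will carry a state in G_(d−h). If h<d, then for each agent i of φ not entering the node, fix tuples b̄_χ as above. Add one i-child for each admissible state in G_(d−h−1). The states determine the valuation.

We claim that when height(u)+depth(ψ) ≤ d, a subformula ψ has the same truth value at u as at its state, under every assignment. Only the case χ = Whᵢx̄.ψ needs an argument.

The i-class of u consists of a node v of height less than d and its i-children. The induction hypothesis applies to ψ at all these nodes. Their states are admissible for the choice made at v, so they agree on χ. If they contain χ, then b̄_χ witnesses its truth. If they do not, then (ii) refutes every candidate witness. The claim follows, and φ holds at the root. ∎

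*Proof of Theorem 2.* Proposition 6 gives the reductions in one direction. For the other, every τ-sentence belongs to L_wh. A prenex existential sentence is true in 𝔄 iff its matrix, with names in place of variables, is satisfiable over 𝔄. ∎

*End of the proof of Theorem 1.* A sentence φ is valid over 𝔄 iff 𝔄 ⊨ ¬(¬φ)*. For φ ∈ L_v, this last sentence is universal. So under either hypothesis on T, it holds in 𝔄 iff it holds in every model of T. By §3, this is equivalent to ⊢ φ. ∎

**Sum and Product.** Let Ω be the set of pairs of natural numbers with 1<x<y and x+y ≤ 100. The puzzle's model has Ω as its set of worlds, with names a,b for the coordinates. Agent A sees the sum and agent B sees the product. The sentence

φ = [K_A¬Kv_B a][Kv_B a][Kv_A a](a=4 ∧ b=13)

holds throughout this model [11]. Let δ be the conjunction of "(a,b) ∈ Ω", Kv_A(a+b), Kv_B(a·b), and, for all (x,y) ∈ Ω written as numerals,

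(a+b = x+y → ◇_A(a=x ∧ b=y)) ∧ (a·b = x·y → ◇_B(a=x ∧ b=y)).

Put □ψ = K_Aψ ∧ K_Bψ, and let d be the modal depth of φ°. Then KV(PA) proves □ᵈδ → φ.

Indeed, suppose □ᵈδ holds at w, over any model of PA. At each world within distance less than d of w, the pairs occurring in an agent's class form exactly the corresponding class of the puzzle's model. Induction on modal depth shows that φ° holds at w. Now apply Theorem 1.

## 5. The upper bounds in Theorem 3

Apply Lemma 5 to φ°, with n = O(|φ|). The tree has at most (2n)^(n+1) nodes.

**NEXPTIME.** Guess one disjunct of φ*. It has exponential size. Introduce variables for its subterms, and replace the basic relations, their complements and the function graphs by fixed existential Presburger definitions. Existential Presburger arithmetic is in NP [8], so satisfiability is in NEXPTIME.

**PSPACE.** Suppose all basic relations and graphs are difference relations. Choose N ≥ 1 and m so that their definitions use only offsets |c|<N and moduli dividing m.

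Take a finite set of natural numbers containing 0, and suppose two consecutive members differ by at least N+m. To *shorten this gap*, subtract m from all members above it. This map is injective, and it preserves the truth values of all basic relations and function graphs.

Apply this repeatedly to the set consisting of 0 and the values of all subterms at all nodes. Truth in the tree model is preserved. At the end, all values are at most (N+m)·n·(2n)^(n+1), so they have polynomially many bits.

A *label* lists the values of the subterms and the truth values of the subformulas at one node. An alternating machine guesses a root label making φ true. At each node it does the following.

1. It checks the clauses for terms, atoms and Boolean connectives.
2. It guesses at most 2n labelled children, none through the entering agent, and none at height n.
3. For each agent i of φ other than the entering one, it checks the clauses for Kᵢ and Kvᵢ at all members of the class formed by the node and its i-children.
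4. It universally chooses a child, and accepts if there is none.

The machine accepts iff a tree model with these bounds exists. It runs in alternating polynomial time, so satisfiability is in PSPACE. Hardness holds already for two-agent S5 [13]. ∎

## 6. Scaling implies NEXPTIME-hardness

**Lemma 7.** Let θ(x̄,ȳ) be an existential τ-formula, let ι(x̄,ȳ) be quantifier-free, and let n be given in unary. In polynomial time one can construct a two-agent L_v-sentence that is satisfiable over 𝔄 iff there are tuples s₀,…,s_(2ⁿ) with ι(s₀,s_(2ⁿ)) and θ(s_j,s_(j+1)) for all j<2ⁿ.

*Proof.* For k ≤ n, take tuples of names ā_k, b̄_k, c̄_k and a letter p_k. Let φ₀ be the matrix of a prenex form of θ(ā₀,b̄₀), with fresh names replacing the quantified variables. For k ≥ 1, let i=A if k is odd and i=B if k is even. Let φ_k be the conjunction of

- Kvᵢā_k ∧ Kvᵢb̄_k ∧ Kvᵢc̄_k;
- Kᵢ(p_(k−1) → φ_(k−1));
- ◇ᵢ(p_(k−1) ∧ ā_(k−1)=ā_k ∧ b̄_(k−1)=c̄_k);
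- ◇ᵢ(p_(k−1) ∧ ā_(k−1)=c̄_k ∧ b̄_(k−1)=b̄_k).

The required sentence is ι(ā_n,b̄_n) ∧ φ_n. It has polynomial size, because φ_(k−1) occurs only once in φ_k.

By induction, wherever φ_k holds there is a θ-path of length 2ᵏ from the value of ā_k to the value of b̄_k.

Conversely, given a path, take the binary tree of dyadic subintervals of [0,2ⁿ]. A node of level k is an interval [l,r] of length 2ᵏ. Join it to its two halves by the agent used in φ_k, and make p_k true exactly on level k. At this node and its children, give ā_k and b̄_k the values s_l and s_r. If k ≥ 1, give c̄_k the value s_((l+r)/2) there. At the leaves, interpret the fresh names as witnesses for θ. Then φ_k holds at every node of level k. ∎

**Definition 8.** An expansion 𝔄 of (ℕ,0,S) *scales* if there are a rational λ>1, an integer Δ ≥ 1 and an existential formula μ(x,y,z̄) with the following properties. Write o for the first entry of a parameter tuple p̄.

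(S1) For every p̄, the formula μ(x,y,p̄) defines a partial function f, and |f(x) − o − λ(x−o)| ≤ Δ on its domain.

(S2) For every M, there is p̄ for which f is defined on all of [o,o+M].

**Proposition 9.** If 𝔄 scales, then two-agent L_v-satisfiability over 𝔄 is NEXPTIME-hard.

*Proof.* We first code words over {0,…,k−1}. Put

g = f+Δ, κ = (1+λ)/2, h = ⌈4Δ/(λ−1)⌉.

If x and x′ lie in the domain of g and |x−x′| ≥ h, then

|g(x)−g(x′)| ≥ λ|x−x′| − 2Δ ≥ κ|x−x′|.

Choose the least r ≥ 1 with κʳ ≥ k. Put F_d(x) = gʳ(x)+dh, where gʳ is the r-th iterate. Define code(empty word) = o and code(wd) = F_d(code(w)).

Distinct words of equal length have distinct codes, whenever both codes are defined. Indeed, just after the first differing letter the codes differ by at least h. Each later step leaves a difference of at least kh−(k−1)h = h.

Also, 0 ≤ g(x)−o ≤ λ(x−o)+2Δ for x ≥ o. So coding words up to a given length uses only arguments in [o,o+M], for some M independent of p̄. By (S2), some p̄ makes all these codes defined.

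We reduce from the following NEXPTIME-complete problem [12]. The input consists of k tile types, horizontal and vertical compatibility relations H and V, a corner tile d₀, and n in unary. The question is whether the 2ⁿ×2ⁿ square can be tiled with d₀ in the first cell.

A state consists of p̄, a 2n-bit counter j, a tile d and two numbers u,v. The counter specifies a cell in row-major order, and each of its bits occupies its own coordinate. A step does the following.

1. It keeps p̄ and increments j modulo 4ⁿ.
2. It chooses the next tile d′. It requires (d,d′) ∈ H unless the current cell ends a row.
3. Unless the current cell is in the last row, it chooses e with (d,e) ∈ V and replaces u by F_e(u).
4. Unless the current cell is in the first row, it replaces v by F_d(v).

This step relation has an existential definition of polynomial size. Require j=0, d=d₀ and u=v=o at the start, and u=v after 4ⁿ steps.

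At the end, u codes the guessed vertical neighbours of all cells outside the last row. The number v codes the actual tiles outside the first row. These words have equal length, so u=v forces every guess to be correct. Thus every such path gives a tiling.

Conversely, every tiling gives such a path for suitable p̄. Apply Lemma 7, with 2n in place of n. ∎

## 7. Every other Presburger relation scales

**Proposition 10.** If R ⊆ ℕᵏ is Presburger-definable and is not a difference relation, then (ℕ,0,S,R) scales.

*Proof.* Regard R as a subset of ℤᵏ, and write R(x) for the truth value of x ∈ R. By Presburger's quantifier elimination, R is a Boolean combination of finitely many inequalities a·x ≥ b and linear congruences modulo one number m. Let 𝒩 be the finite set of vectors a in these inequalities.

Call a subset of ℤᵏ *local* if it is a finite Boolean combination of translates of R. Every local subset of ℕᵏ is existentially definable in (ℕ,0,S,R). To see this, fix s ∈ ℤᵏ. The equation y=x+s can be written with S, so x+s ∈ R is existential. The condition x+s ∉ R says that either some xᵢ is below the constant −sᵢ, or some y ∈ ℕᵏ satisfies y=x+s and ¬R(y). This is existential too.

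We will find a local set that stays near a linear subspace and contains arbitrarily large pieces of a lattice in it. An equation of that subspace will give the scaling.

**Step 1: points where periodicity fails.** For nonempty J ⊆ {1,…,k}, let 1_J be its indicator vector. For x ∈ ℕᵏ, put

gap_J(x) = min({xᵢ : i ∈ J} ∪ {|xᵢ−x_j| : i ∈ J, j ∉ J}).

Suppose there were N ≥ 1 such that R(x)=R(x+m1_J) whenever gap_J(x) ≥ N, for all J. Then shortening gaps in {0,x₁,…,x_k}, as in §5, would preserve membership in R.

The fully shortened tuple depends only on the ordering of 0,x₁,…,x_k, the gaps smaller than N, and the residues modulo m. There are finitely many possibilities for these data, and each defines a difference relation. So R would be a difference relation, contrary to hypothesis.

Hence there are a set J, a vector e = ±1_J and a sequence of points xⁿ such that

xⁿ ∈ R, xⁿ+me ∉ R, gap_J(xⁿ) → ∞.

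**Step 2: a limit and its periods.** Pass to a subsequence on which xⁿ is constant modulo m and, for each a ∈ 𝒩, a·xⁿ is constant or tends to +∞ or −∞.

For each y ∈ ℤᵏ, the value R(xⁿ+y) is then eventually constant. Call its limit R_∞(y). The relation R_∞ is again a Boolean combination of linear inequalities and congruences modulo m. Put

P = {u ∈ ℤᵏ : R_∞(y+mu)=R_∞(y) for all y ∈ ℤᵏ}.

This is a subgroup of ℤᵏ. Suppose qu ∈ P, with u ∈ ℤᵏ and q ≥ 1. For each y, the function t ↦ R_∞(y+tmu) on ℤ is periodic and eventually constant. It is therefore constant, so u ∈ P.

It follows that P = U∩ℤᵏ for a subspace U of ℚᵏ. Since R_∞(0) is true and R_∞(me) is false, 1_J ∉ U.

**Step 3: a local set that follows U.** For each 𝒩′ ⊆ 𝒩 whose orthogonal complement is not contained in U, choose an integer vector u ∉ U orthogonal to 𝒩′. Then choose y with R_∞(y) ≠ R_∞(y+mu). Let Y consist of 0 and all the chosen points y and y+mu. Put

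E = {x ∈ ℤᵏ : R(x+y)=R_∞(y) for all y ∈ Y}.

The set E is local, and E ⊆ R because 0 ∈ Y. It has two further properties.

(E1) For each u ∈ P, we have xⁿ+mu ∈ E for all large n.

(E2) Every linear form that vanishes on U is bounded on E.

Property (E1) follows from the definitions of R_∞ and P.

For (E2), choose β greater than |b|+|a·y| for all the inequalities a·x ≥ b and all y ∈ Y. Given x ∈ E, let 𝒩′ = {a ∈ 𝒩 : |a·x| ≤ β}.

Suppose the orthogonal complement of 𝒩′ is not contained in U, and take the u and y chosen for 𝒩′. The points x+y and x+y+mu satisfy the same congruences. They agree on inequalities with a ∈ 𝒩′, because a·u=0. They agree on the other inequalities by the choice of β. So they agree on R, which contradicts x ∈ E.

Thus U^⊥ ⊆ span 𝒩′. A form vanishing on U is therefore a linear combination of the forms in 𝒩′, each of which is bounded by β at x. There are finitely many possible 𝒩′, so (E2) follows.

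**Step 4: choosing an equation.** Every subspace of ℚᵏ is spanned by its nonzero vectors of inclusion-minimal support. Since 1_J ∉ U, there is such a vector a in U^⊥ with a·1_J ≠ 0. Take a to be a primitive integer vector.

By (E1) and (E2), a·xⁿ is bounded. The support of a meets J, and the coordinates of xⁿ in J tend to infinity. So the support has at least two elements.

**Case 1: the support has two elements, say 1 and 2.** The two coefficients have opposite signs, since xⁿ ∈ ℕᵏ and a·xⁿ is bounded. They cannot be 1 and −1. If they were, exactly one of the two indices would lie in J, and |x₁ⁿ−x₂ⁿ| would tend to infinity.

After possibly swapping the indices and changing the sign of a, we therefore have

a·x = ℓ(x₁,x₂) := qx₁−rx₂, with q>r ≥ 1.

Let X ⊆ ℕ² be the projection of E to these coordinates. It is infinite, Presburger-definable and existentially definable in (ℕ,0,S,R). The form ℓ takes finitely many values on X. Delete finitely many points so that each remaining value is taken infinitely often. This preserves the properties just listed.

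On each line ℓ = constant, X is ultimately periodic. So there are points z⁻,z⁺ ∈ X minimizing and maximizing ℓ, and a positive integer multiple w of (r,q), such that z⁻+ℕw and z⁺+ℕw lie in X. The set

X′ = {z ∈ X : z+z⁺−z⁻ ∈ X}

is existentially definable and contains z⁻+ℕw. By the extremality of z⁻ and z⁺, it lies on the single line ℓ = ℓ(z⁻).

Put λ=q/r. The graph of t ↦ ⌊λt⌋ is {z ∈ ℕ² : 0 ≤ ℓ(z)<r}. All its points lie within some fixed distance ρ of z⁻+ℕw. Hence z ∈ ℕ² belongs to this graph iff z+s ∈ X′ for one of the finitely many s ∈ ℤ² with

|s| ≤ ρ and 0 ≤ ℓ(z⁻)−ℓ(s)<r.

So t ↦ ⌊λt⌋ is existentially definable. Definition 8 holds with Δ=1 and a single parameter, which μ requires to be 0.

**Case 2: the support contains three elements, say 1, 2 and 3.** View the coordinates as linear forms on U. They span the dual of U, and the support of a is a minimal dependent set of them.

Extend supp(a)∖{1} to a basis Z∪{2,3} consisting of coordinates, where Z is disjoint from {1,2,3}. Since a₁a₂a₃ ≠ 0, each of the sets

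I_j = (Z∪{1,2,3})∖{j}, for j=1,2,3,

is a basis. So there is s ≥ 1 such that, for each j, the projection of mP to the coordinates I_j contains every integer vector divisible by s.

Let E′ = E+{0,…,s−1}ᵏ. This is a local subset of ℕᵏ, and it satisfies (E2). On U, every coordinate is a linear combination of those in I_j. So by (E2), points of E′ that agree on I_j lie within a fixed distance of each other.

Let E_j consist of the points of E′ that are lexicographically greatest among the points of E′ with the same I_j-coordinates. Only finitely many translates need to be tested, so E_j is local. Every I_j-tuple that occurs in E′ occurs in exactly one point of E_j. Moreover:

(E3) Fix an integer vector δ indexed by I_j. For all large n, E_j contains a point whose I_j-coordinates are those of xⁿ plus δ. Its distance from xⁿ is bounded independently of n.

To prove (E3), write δ=sδ′+δ″ with all entries of δ″ in {0,…,s−1}. Choose u ∈ P such that mu projects to sδ′, and pad δ″ with zeros. By (E1), xⁿ+mu+δ″ ∈ E′ for large n. Take the point of E_j with the same I_j-coordinates.

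We now define the scaling function, using a point p ∈ E as the parameter tuple. Given t ∈ ℕ, seek points y ∈ E₂, z ∈ E₃ and w ∈ E₁ that agree with p on Z and satisfy

(y₁,y₃)=(t,p₃), (z₁,z₂)=(t,p₂), (w₂,w₃)=(y₂,z₃).

If these points exist they are unique, and we put f(t)=w₁. For p ∉ E, let f be empty. This is an existential definition of a partial function.

Since supp(a) ⊆ Z∪{1,2,3}, we have

a·(w+p−y−z) = a₁(f(t)+p₁−2t).

By (E2), the left side is bounded independently of p and t. This gives (S1), with λ=2 and o=p₁.

For (S2), fix M and take p=xⁿ. By (E3), for large n the points y and z exist for every t ∈ [p₁,p₁+M]. The resulting pairs (y₂−p₂, z₃−p₃) lie in a finite set independent of n. Applying (E3) to each member of this set shows that w also exists for all these t, once n is large enough. ∎

*Proof of Theorem 3.* Section 5 gives both upper bounds and PSPACE-hardness. If some basic relation or function graph is not a difference relation, then 𝔄 scales by Proposition 10. Proposition 9 then gives NEXPTIME-hardness. ∎

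## 8. Common and distributed knowledge

The operator C quantifies over all worlds reachable by ∼_A and ∼_B. For a group G, the operator D_G quantifies over the intersection of the relations ∼ᵢ with i ∈ G.

*Proof of Theorem 4(a).* A satisfiable sentence has a countable model, by the usual Löwenheim–Skolem argument. Its truth in a countable model is arithmetical in that model. So satisfiability is in Σ¹₁.

It is Σ¹₁-hard to decide whether a nondeterministic two-counter machine has an infinite run from its initial configuration that visits its first instruction infinitely often [1]. Represent a configuration by an instruction number and two counters. Add a fourth coordinate, a timer. The timer may be reset arbitrarily when the first instruction is executed, and must decrease by one at every other step.

The resulting step relation θ is quantifier-free over {0,S}. Let Init describe the initial configuration, with any timer value. A recurring run exists iff there is an infinite θ-sequence s₀,s₁,… in ℕ⁴ with Init(s₀).

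Let ψ be the conjunction of

- Kv_A ā ∧ Kv_B b̄;
- p → ◇_A(¬p ∧ θ(ā,b̄));
- ¬p → ◇_B(p ∧ θ(b̄,ā)).

If Init(ā) ∧ p ∧ Cψ holds at w₀, following the witnesses gives worlds w₀ ∼_A w₁ ∼_B w₂ ∼_A ⋯. The values ā(w₀), b̄(w₁), ā(w₂), … form an infinite θ-sequence.

Conversely, given such a sequence, take ℕ as the set of worlds, with p true at the even numbers. Let the A-classes be {2j,2j+1}, with ā=s_(2j). Let the B-classes be {2j+1,2j+2}, with b̄=s_(2j+1), and {0}, with b̄=s₀. Then Init(ā) ∧ p ∧ Cψ holds at 0.

For distributed knowledge, take a third agent O. Replace C by K_O, ◇_A by ¬D_{A,O}¬, and ◇_B by ¬D_{B,O}¬. The witnesses stay within one O-class, so the first argument still applies. For the converse, make ∼_O the total relation.

In both cases satisfiability is Σ¹₁-complete, so validity is Π¹₁-complete. ∎

*Proof of Theorem 4(b).* Now let θ be the step relation of a deterministic two-counter machine, without a timer. Let Init describe its initial configuration, and let Halt describe its halting configurations, which have no successors. Consider

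Init(ā) ∧ C(Kv_A ā ∧ Kv_B b̄ ∧ (ā=b̄ ∨ θ(ā,b̄) ∨ θ(b̄,ā))) → C¬Halt(ā).

In every model of T, θ defines a partial function, and the run from the initial tuple is the standard run. Let H be the set of tuples that reach Halt in finitely many steps. By determinism, H is closed under θ and its converse.

Suppose the machine does not halt. Then the initial tuple lies outside H. Under the antecedent, the values of ā and b̄ therefore lie outside H at every reachable world. So the implication is valid.

Suppose the machine halts. Extend its run by repeating the last configuration forever. The model on ℕ constructed in part (a) then refutes the implication over 𝔄.

Thus non-halting reduces to validity, which is therefore not recursively enumerable. ∎
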